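\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{cite}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{TA}{Theorem A}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\epsilon}
\DeclareMathOperator{\re}{Re}
\numberwithin{equation}{section}

\begin{document}

\title[A Short Proof of Control of Fifth Order KdV]{A Short Proof of Control
and Stabilization of the Periodic Fifth Order Korteweg-de Vries Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Flores and Smith on local exact
control and local exponential stabilization of fifth order Korteweg-de Vries
type equations in $H^s(\T)$, and extend them from $s>2$ to $s>1/2$.
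One resolvent estimate yields both the smoothing effect and the decay of the
damped linear flow, and the linear control is constructed explicitly.
\end{abstract}
\maketitle

\section{Introduction}\label{S:1}

The fifth order Korteweg-de Vries (KdV) equation
\begin{equation}\label{E:KDV5}
\partial_tu-\partial_x^5u-30u^2\partial_xu+20\partial_xu\partial_x^2u
 +10u\partial_x^3u=0
\end{equation}
follows the KdV equation in the KdV hierarchy.
We consider real-valued solutions on $\T=\R/2\pi\Z$ of the more general
forced equation
\begin{equation}\label{E:K5F}
\partial_tu+Au+N(u)=F,
\end{equation}
where, for arbitrary real constants $\beta_0,\beta_1,c_0,\dots,c_3$,
\begin{align*}
A&=-\partial_x^5+\beta_0\partial_x^3+\beta_1\partial_x,\\
N(u)&=c_0u\partial_xu+c_1u^2\partial_xu+c_2\partial_xu\partial_x^2u
 +c_3u\partial_x^3u.
\end{align*}
The difficulty in this family is the loss of three derivatives in $N$.
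On the line, the term $u\partial_x^3u$ rules out a contraction argument in
Sobolev spaces \cite{Pilod}. On the torus, Kwak \cite{Kwak} solved
\eqref{E:KDV5} in $H^2(\T)$ by other means.
Two problems concern us.

\medskip
{\bf Exact Control Problem.}
Choose $F$ so as to carry a prescribed state $u_0$ to a prescribed state
$u_1$ in a prescribed time $T$.

\medskip
{\bf Stabilization Problem.}
Choose $F$ as a function of $u$ so that solutions converge to equilibrium.

\medskip
The force is to be localized and is to preserve the mean
$[u]=\frac1{2\pi}\int_\T u\,dx$.
We therefore fix any $g\in C^\infty(\T)$ with $g\ge0$ and $\int_\T g\,dx=1$,
and take $F$ in the range of the operator
\begin{equation*}
Gh=g\Big(h-\int_\T gh\,dx\Big).
\end{equation*}
We write $D^r$ for the Fourier multiplier with symbol $\max(1,|k|)^r$, and
norm $H^r(\T)$ by $\|u\|_r=\|D^ru\|_{L^2(\T)}$.

For the KdV equation, both problems were solved locally by Russell and Zhang
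\cite{RZ} and globally by Laurent, Rosier and Zhang \cite{LRZ}.
Global results for higher order dispersion with the nonlinearity
$u\partial_xu$ are found in \cite{ZZ} and \cite{CKV}.
For the Benjamin-Ono equation, Linares and Rosier \cite{LR} recovered the
lost derivative by placing a dissipative term in the control.
Flores and Smith carried this idea over to \eqref{E:K5F}.

\begin{TA}\cite{FS}
Let $s>2$. With $F=-GD^3Gu+Gh$, equation \eqref{E:K5F} is locally exactly
controllable in $H^s(\T)$ in any time $T>0$, by controls
$h\in L^2(0,T;H^{s-3/2}(\T))$.
With $F=-GD^3Gu$, solutions starting near their mean converge to it
exponentially in $H^s(\T)$.
\end{TA}

Most of the work in \cite{FS} is linear. It involves a parabolic
regularization, commutator estimates and propagation of regularity, a
Bona-Smith limit, a unique continuation theorem, and a series of observability
inequalities proved by contradiction.
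The same scheme was recently applied to a fifth order KP equation \cite{CN}.
Flores, Oh and Smith \cite{FOS} took a different route to smoothing for the
dispersion generalized Benjamin-Ono equation. They split the damping into its
diagonal and off-diagonal parts and absorbed the latter in a Bourgain type
space, using the gaps in the dispersion relation. Their decay estimate again
rests on unique continuation and observability.

In this paper we prove Theorem A without any of these tools, and for a wider
range of $s$.

\begin{theorem}\label{T:CONT}
For $T>0$ and $s>1/2$ there is $\delta>0$ with the following property.
If $u_0,u_1\in H^s(\T)$ satisfy $[u_0]=[u_1]$ and
$\|u_0\|_s+\|u_1\|_s\le\delta$, then for some
$h\in L^2(0,T;H^{s-3/2}(\T))$ equation \eqref{E:K5F} with $F=-GD^3Gu+Gh$
has a solution
\begin{equation}\label{CLASS}
u\in C([0,T];H^s(\T))\cap L^2(0,T;H^{s+3/2}(\T))
\end{equation}
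with $u(0)=u_0$ and $u(T)=u_1$.
\end{theorem}

\begin{theorem}\label{T:STAB}
For $s>1/2$ and $M\ge0$ there are $\rho,\lambda,C>0$ with the following
property. If $u_0\in H^s(\T)$ satisfies $|[u_0]|\le M$ and
$\|u_0-[u_0]\|_s\le\rho$, then for every $T>0$ equation \eqref{E:K5F} with
$F=-GD^3Gu$ and $u(0)=u_0$ has exactly one solution in the class
\eqref{CLASS}, and
\begin{equation*}
\|u(t)-[u_0]\|_s\le Ce^{-\lambda t}\|u_0-[u_0]\|_s,\qquad t\ge0.
\end{equation*}
\end{theorem}

The statement in \cite{FS} does not mention $M$. However, the proof there
begins by subtracting the mean, which changes the coefficients, so its
constants also depend on the mean. Remark \ref{R:MEAN} shows that this
dependence cannot be removed.

The idea of the proof is that the eigenvalues of $A$ are spaced like $k^4$,
while the damping has order three. At a given time frequency, the equation
itself therefore controls all eigenspaces of $A$ but one, and on that one
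the damping is coercive. The resulting resolvent bound gains three
derivatives uniformly in a half-plane, and the Laplace transform turns it
into existence, smoothing and decay at once. To steer between two states, we
join a forward and a backward damped solution. The error is smooth enough to
be removed by an explicit control of the undamped equation.

The feedback, the class \eqref{CLASS} and the use of the contraction principle
come from \cite{LR,FS}, and the gaps are exploited in \cite{FOS}.
Our other devices are adapted from linear theory.
Isolating the resonant eigenspace is the Hautus, or wave packet, argument of
\cite{Liu,RTTT,CPSST}. Deducing smoothing and decay from resolvent bounds goes
back to \cite{Kato} and \cite{Pruss}. The pairing of forward and backward
damping is a form of Russell's principle \cite{Russell}, and the undamped
equation is controlled by the moment method, as in \cite{RZ}.
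Beyond basic functional analysis, the only result we quote is the
Paley-Wiener theorem.

Section \ref{S:2} treats the damped linear equation.
Theorem \ref{T:STAB} is proved in Section \ref{S:3} and Theorem \ref{T:CONT}
in Section \ref{S:4}.

\section{Preliminaries and Linear Estimates}\label{S:2}

Let $H_0^r$ be the subspace of $H^r(\T)$ with mean zero, let
$(u,v)=\int_\T u\bar v\,dx$, and put $e_k=(2\pi)^{-1/2}e^{ikx}$ and
$\hat v(k)=(v,e_k)$. Functions are complex-valued in the linear arguments.
The constants implied by $\lesssim$ may depend on $g$, on the coefficients and
on the Sobolev indices, and in Section \ref{S:4} also on $T$.

The operator $G$ is symmetric, annihilates constants, and takes values of mean
zero. As a smooth multiplier plus a smoothing operator of rank one, it is
bounded on every $H^r(\T)$. We set
\begin{equation*}
B=GD^3G,\qquad L=A+B.
\end{equation*}
Then $B:H_0^{r+3}\to H_0^r$ is bounded and $(Bv,v)=\|Gv\|_{3/2}^2$.

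We have $Ae_k=i\omega_ke_k$ with $\omega_k=-k^5-\beta_0k^3+\beta_1k$.
Let $\Omega=\{\omega_k:k\ne0\}$. For $\mu\in\Omega$, let $E_\mu$ be the span of
the $e_k$ with $k\neq0$ and $\omega_k=\mu$, and let $P_\mu$ be the orthogonal
projection onto $E_\mu$. These finite dimensional spaces are mutually
orthogonal in every $H_0^r$.

\begin{lemma}\label{L:SPEC}
There is $\gamma>0$ such that
\begin{equation}\label{GAP}
|\omega_k-\mu|\ge\gamma k^4
\qquad\text{whenever $\mu\in\Omega$, $k\neq0$ and $\omega_k\ne\mu$.}
\end{equation}
Moreover, $G_\mu:=P_\mu G|_{E_\mu}$ is invertible and, for each $r\in\R$,
uniformly in $\mu$,
\begin{equation}\label{COER}
\|p\|_r\lesssim\|G_\mu p\|_r,\qquad p\in E_\mu.
\end{equation}
\end{lemma}

\begin{proof}
For nonzero integers $j\ne k$,
\begin{equation*}
\frac{\omega_j-\omega_k}{k-j}
=\frac{j^4+k^4}2+\frac{(j^2+k^2)(j+k)^2}2+O(j^2+k^2).
\end{equation*}
Thus $|\omega_j-\omega_k|\ge k^4/4$ for all but finitely many such pairs.
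This gives \eqref{GAP}, and shows that all but finitely many $E_\mu$ are
one-dimensional. Next,
\begin{equation*}
(Gp,p)=\int_\T g\,\Big|p-\int_\T gp\Big|^2dx>0,\qquad 0\ne p\in E_\mu,
\end{equation*}
because a trigonometric polynomial that is constant on an interval is
constant. So each $G_\mu$ is invertible. When $E_\mu=\mathbb Ce_k$, it is the
scalar $\frac1{2\pi}-|\int_\T ge_k|^2$, which tends to $\frac1{2\pi}$ as
$|k|\to\infty$. Hence \eqref{COER} is uniform.
\end{proof}

The next proposition is the main step of the paper.

\begin{proposition}\label{P:RES}
There is $\lambda>0$ such that, for $s\ge0$ and $\re z\ge-\lambda$, the
operator $z+L:H_0^{s+7/2}\to H_0^{s-3/2}$ is invertible and, uniformly in $z$,
\begin{equation}\label{RES}
\|(z+L)^{-1}f\|_{s+3/2}\lesssim\|f\|_{s-3/2}.
\end{equation}
\end{proposition}

\begin{proof}
{\it (Case $s=0$.)}
Let $z\in\mathbb C$, $v\in H_0^{7/2}$ and $f=(z+L)v$.
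Choose $\mu\in\Omega$ minimizing $|z+i\mu|$, and write $v=p+q$ with
$p=P_\mu v$. If $\omega_k\ne\mu$, then
$2|z+i\omega_k|\ge|\omega_k-\mu|\ge\gamma k^4$. Therefore
\begin{equation*}
\|q\|_{3/2}\lesssim\|(z+A)v\|_{-3/2}=\|f-GD^3Gv\|_{-3/2}
\lesssim\|f\|_{-3/2}+\|Gv\|_{3/2}.
\end{equation*}
By \eqref{COER},
$\|p\|_{3/2}\lesssim\|Gp\|_{3/2}\lesssim\|Gv\|_{3/2}+\|q\|_{3/2}$.
Hence, with $K$ independent of $z$,
\begin{equation*}
\|v\|_{3/2}^2\le K\big(\|f\|_{-3/2}^2+\|Gv\|_{3/2}^2\big).
\end{equation*}
Put $\lambda=1/(2K)$. Since $A$ is skew-symmetric, for $\re z\ge-\lambda$ we have
\begin{equation*}
\|Gv\|_{3/2}^2=\re(f,v)-\re z\,\|v\|_0^2
\le\|f\|_{-3/2}\|v\|_{3/2}+\lambda\|v\|_{3/2}^2.
\end{equation*}
The last two displays give $\|v\|_{3/2}\lesssim\|f\|_{-3/2}$.
In particular $z+L:H_0^{s+7/2}\to H_0^{s-3/2}$ is injective for every $s\ge0$.
It is a compact perturbation of the isomorphism $-\partial_x^5$, so it is
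invertible by the Fredholm alternative.

{\it (Case $s>0$.)}
Taking $z=0$ above shows that $L:H_0^{r+5}\to H_0^r$ is an isomorphism for
$r\ge-3/2$. Let $n\ge1$ be an integer, $f\in H_0^{5n-3/2}$ and
$v=(z+L)^{-1}f$. Since $(z+L)L^nv=L^nf$, the first case gives
\begin{equation*}
\|v\|_{5n+3/2}\lesssim\|L^nv\|_{3/2}\lesssim\|L^nf\|_{-3/2}
\lesssim\|f\|_{5n-3/2}.
\end{equation*}
This is \eqref{RES} for $s=5n$, and interpolation gives the remaining values.
\end{proof}

Fix this $\lambda$ and some $s\ge0$. For $0<T\le\infty$ let
$I=[0,T]\cap\R$, and define the Banach spaces
$Z_T\subset C(I;H_0^s)$ and $Y_T$, of functions with mean zero, by the norms
\begin{align*}
\|v\|_{Z_T}&=\|e^{\lambda t}v\|_{L^\infty(I;H^s)}
 +\|e^{\lambda t}v\|_{L^2(I;H^{s+3/2})},\\
\|f\|_{Y_T}&=\|e^{\lambda t}f\|_{L^2(I;H^{s-3/2})}.
\end{align*}

We use the Paley-Wiener theorem in the following form
\cite[Theorem 1.8.3]{ABHN}. For a Hilbert space $H$, the Laplace transform
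$\tilde y(z)=\int_0^\infty e^{-zt}y(t)\,dt$ maps
$\{y:e^{\lambda t}y\in L^2(0,\infty;H)\}$ bijectively onto the holomorphic
$H$-valued functions on $\re z>-\lambda$ for which
$\sup_{a>-\lambda}\int_\R\|\tilde y(a+i\tau)\|_H^2\,d\tau$ is finite.
This supremum equals $2\pi\|e^{\lambda t}y\|_{L^2(0,\infty;H)}^2$.

\begin{proposition}\label{P:LIN}
For $0<T\le\infty$, $v_0\in H_0^s$ and $f\in Y_T$, the problem
\begin{equation}\label{E:LIN}
\partial_tv+Lv=f,\qquad v(0)=v_0
\end{equation}
has a unique solution $v\in Z_T$. With $C_0\ge1$ independent of $T$,
\begin{equation}\label{ZST}
\|v\|_{Z_T}\le C_0\big(\|v_0\|_s+\|f\|_{Y_T}\big).
\end{equation}
\end{proposition}

\begin{proof}
For existence, extend $f$ by zero and assume $T=\infty$.
The explicit function $w=e^{-t(A+D^3+\lambda)}v_0$ satisfies
$\|e^{\lambda t}w\|_{L^2(I;H^{s+3/2})}^2=\frac12\|v_0\|_s^2$. Hence
\begin{equation*}
f_1:=f-(\partial_t+L)w=f+(D^3+\lambda-B)w
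\end{equation*}
obeys $\|f_1\|_{Y_\infty}\lesssim\|v_0\|_s+\|f\|_{Y_\infty}$.
The inverse $(z+L)^{-1}$ is holomorphic in $\re z>-\lambda$.
By \eqref{RES} and the Paley-Wiener theorem, $(z+L)^{-1}\tilde f_1(z)$ is the
Laplace transform of a function $y$ with
$\|e^{\lambda t}y\|_{L^2(I;H^{s+3/2})}\lesssim\|f_1\|_{Y_\infty}$.
Extended by zero to $t<0$, these functions satisfy $(\partial_t+L)y=f_1$ on all
of $\R$. The Fourier coefficients of $y$ are thus continuous on $\R$, and
$y(0)=0$. So $v=w+y$ solves \eqref{E:LIN} and obeys the $L^2$ part of
\eqref{ZST}.

Now $V=e^{\lambda t}v$ solves $\partial_tV+AV=\phi$, where
$\phi=e^{\lambda t}f+(\lambda-B)V$ has norm
$\lesssim\|v_0\|_s+\|f\|_{Y_\infty}$ in $L^2(I;H^{s-3/2})$.
From $\partial_t|\hat V(k)|^2=2\re\big(\hat\phi(k)\overline{\hat V(k)}\big)$ we get
\begin{equation*}
\sum_{k\ne0}|k|^{2s}\sup_t|\hat V(k,t)|^2
\le\|v_0\|_s^2+2\int_I\|\phi\|_{s-3/2}\|V\|_{s+3/2}\,dt.
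\end{equation*}
This gives continuity in $H_0^s$ and the rest of \eqref{ZST}.
Finally, if $v\in Z_T$ solves \eqref{E:LIN} with zero data, summing the
corresponding identities for $|\hat v(k)|^2$ gives
$\|v(t)\|_0^2=-2\int_0^t\|Gv\|_{3/2}^2\,dt'$. Hence $v=0$.
\end{proof}

By uniqueness, real data in \eqref{E:LIN} give a real solution.

\section{Exponential Stabilization}\label{S:3}

From now on $s>1/2$. The nonlinearity can be written as
\begin{equation}\label{DIV}
N(u)=\partial_x\Big(\frac{c_0}2u^2+\frac{c_1}3u^3
 +\frac{c_2-c_3}2(\partial_xu)^2+c_3u\partial_x^2u\Big).
\end{equation}
In particular it has mean zero, and for a constant $m$,
\begin{equation}\label{SHIFT}
N(m+v)=N(v)+m\,\partial_x\big((c_0+c_1m)v+c_1v^2+c_3\partial_x^2v\big).
\end{equation}

\begin{lemma}\label{L:NL}
There is $C_1\geq1$, independent of $T\in(0,\infty]$, such that
\begin{equation*}
\|N(m+v)-N(m+w)\|_{Y_T}\le C_1\e\,\|v-w\|_{Z_T}
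\end{equation*}
whenever $|m|,\|v\|_{Z_T},\|w\|_{Z_T}\le\e\le1$.
\end{lemma}

\begin{proof}
Let $i+j\le2$ and $\langle k\rangle=\max(1,|k|)$. Since $s>1/2$,
\begin{equation*}
\langle k+l\rangle^{s-1/2}|k|^i|l|^j
\lesssim\langle k\rangle^{s+3/2}+\langle l\rangle^{s+3/2}
\qquad\text{and}\qquad\|\hat a\|_{\ell^1}\lesssim\|a\|_s.
\end{equation*}
Young's inequality for convolutions then gives
\begin{equation*}
\|\partial_x(\partial_x^ia\,\partial_x^jb)\|_{s-3/2}
\lesssim\|a\|_{s+3/2}\|b\|_s+\|a\|_s\|b\|_{s+3/2}.
\end{equation*}
As $H^s(\T)$ is an algebra, we also have
$\|\partial_x(abc)\|_{s-3/2}\lesssim\|a\|_{s+3/2}\|b\|_s\|c\|_s$.
By \eqref{DIV} and \eqref{SHIFT}, the difference to be estimated is a sum of
such terms, each with one factor $v-w$ and the others $v$ or $w$, and of linear
terms bounded in $H^{s-3/2}$ by a multiple of $|m|\,\|v-w\|_{s+3/2}$.
In each term, place the weight $e^{\lambda t}$ and the $L^2$ norm in time on
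the factor measured in $H^{s+3/2}$, and bound the others in $L^\infty(I;H^s)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:STAB}]
Put $m=[u_0]$ and $v_0=u_0-m$. Solutions conserve their mean, and $G$
annihilates constants, so the equation for $v=u-m$ is \eqref{E:LIN} with
$f=-N(m+v)$.

{\it (Case of small mean.)}
Let $\e=1/(2C_0C_1)$ and $\rho=\e/(4C_0)$, and suppose that $|m|\le\e$ and
$\|v_0\|_s\le\rho$. For $0<T\le\infty$, let $\Gamma(v)$ be the solution of
\eqref{E:LIN} with $f=-N(m+v)$. Since $N(m)=0$, Proposition \ref{P:LIN} and
Lemma \ref{L:NL} give
\begin{equation}\label{FIX}
\begin{aligned}
\|\Gamma(v)\|_{Z_T}&\le C_0\|v_0\|_s+\tfrac12\|v\|_{Z_T},\\
\|\Gamma(v)-\Gamma(w)\|_{Z_T}&\le\tfrac12\|v-w\|_{Z_T}
\end{aligned}
\end{equation}
on the closed ball of radius $\e$ among real-valued elements of $Z_T$.
So $\Gamma$ has a unique fixed point in this ball, and its norm is at most
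$2C_0\|v_0\|_s$. For $T=\infty$ this is the asserted existence and decay.

If $m+v$ is any solution in the class \eqref{CLASS}, then
$\varphi(t)=\|v\|_{Z_t}$ is continuous and $\varphi(0^+)\le\rho$.
By \eqref{FIX} on $[0,t]$, the bound $\varphi(t)\le\e$ implies
$\varphi(t)\le\e/2$. Thus $v$ lies in the ball, which proves uniqueness.

{\it (General case.)}
By \eqref{SHIFT}, subtracting a constant $m_0$ from $u$ only replaces
$(\beta_0,\beta_1,c_0)$ by
\begin{equation*}
(\beta_0+c_3m_0,\ \beta_1+c_0m_0+c_1m_0^2,\ c_0+2c_1m_0).
\end{equation*}
The first case therefore provides constants valid for all means in a
neighborhood of $m_0$. Finitely many such neighborhoods cover $[-M,M]$.
\end{proof}

\begin{remark}\label{R:MEAN}
The constants in Theorem \ref{T:STAB} cannot in general be independent of $M$.
Let $s>3/2$, let $c_1=1$, and let the other coefficients vanish.
Suppose that $\rho$ and $C$ worked for every mean. Fix a nonzero real
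$v_0\in H_0^s$ with $\|v_0\|_s\le\rho$, and let $m+v_m$ be the solution with
data $m+v_0$. The functions $w_m(x,t)=v_m(x+mt,t/m)$ are then bounded in
$L^\infty(0,\infty;H^s)$, and as $m\to+\infty$,
\begin{equation*}
\partial_tw_m+2w_m\partial_xw_m=O(1/m)\qquad\text{in }L^\infty(0,\infty;H^{s-5}).
\end{equation*}
By the Arzel\`a-Ascoli theorem, a subsequence converges in $C^1(\T)$, locally
uniformly in $t\geq0$. The limit is a global $C^1$ solution of
$\partial_tw+2w\partial_xw=0$ with the nonconstant periodic data $v_0$.
This is impossible, because its characteristics cross.
\end{remark}

\section{Exact Controllability}\label{S:4}

Fix $0<T<\infty$, so that the weights in $Z_T$ and $Y_T$ play no role.
We first control the undamped equation. The biorthogonal functions below could
be obtained from the inequalities of Ingham and Haraux \cite{Ingham,Haraux}.
We build them directly from a classical infinite convolution
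(cf.\ \cite[Section 1.3]{Hormander}).

\begin{lemma}\label{L:MOM}
For each $r\in\R$ there is a bounded linear map
$\Lambda:H_0^r\to L^2(0,T;H_0^r)$ such that
\begin{equation*}
\int_0^Te^{tA}G(\Lambda\phi)(t)\,dt=\phi,\qquad\phi\in H_0^r.
\end{equation*}
\end{lemma}

\begin{proof}
It suffices to find functions $q_\mu$ on $(0,T)$, bounded uniformly in
$\mu\in\Omega$, with
\begin{equation}\label{BIO}
\int_0^Tq_\mu(t)e^{i\nu t}\,dt=\delta_{\mu\nu},\qquad\mu,\nu\in\Omega.
\end{equation}
Indeed, set $(\Lambda\phi)(t)=\sum_\mu q_\mu(t)G_\mu^{-1}P_\mu\phi$.
The terms are orthogonal, so \eqref{COER} gives
$\|(\Lambda\phi)(t)\|_r\lesssim\|\phi\|_r$. By \eqref{BIO}, for every
$\nu\in\Omega$,
\begin{equation*}
P_\nu\int_0^Te^{tA}G(\Lambda\phi)(t)\,dt=P_\nu GG_\nu^{-1}P_\nu\phi=P_\nu\phi.
\end{equation*}

Choose $n$ with $\sum_{|k|>n}2\pi/(\gamma k^4)\le T/2$, and
$\eta\in C_c^\infty(0,T/2)$ with $\int\eta\,dt=1$.
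Given $\mu$, put $d_k=\omega_k-\mu$, and let $k$ range only over the nonzero
integers with $d_k\ne0$. Let $\sigma$ be the law of a sum of independent random
variables, uniform on the intervals $[0,2\pi/|d_k|]$, $|k|>n$.
By \eqref{GAP}, $\sigma$ is a probability measure on $[0,T/2]$, and
$\int e^{id_kt}\,d\sigma=0$ for $|k|>n$. Define
\begin{equation*}
q_\mu=e^{-i\mu t}\prod_{|k|\le n}\Big(1+\frac{\partial_t}{id_k}\Big)(\eta*\sigma).
\end{equation*}
This function is supported in $(0,T)$. It is bounded uniformly in $\mu$ since
$|d_k|\ge\gamma$ and $n,\eta$ do not depend on $\mu$. Integration by parts gives
\begin{equation*}
\int_0^Tq_\mu e^{i(\mu+d)t}\,dt
=\prod_{|k|\le n}\Big(1-\frac d{d_k}\Big)\int\eta e^{idt}\,dt\int e^{idt}\,d\sigma.
\end{equation*}
The right side equals $1$ at $d=0$ and vanishes at every $d_k$, which is
\eqref{BIO}.
\end{proof}

\begin{proposition}\label{P:LEC}
There is a bounded linear map $(v_0,v_1,f)\mapsto(v,h)$ from
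$H_0^s\times H_0^s\times Y_T$ to $Z_T\times Y_T$ such that
\begin{equation*}
\partial_tv+Lv=f+Gh,\qquad v(0)=v_0,\qquad v(T)=v_1.
\end{equation*}
\end{proposition}

\begin{proof}
Proposition \ref{P:LIN} provides $v^\pm\in Z_T$ with
\begin{equation*}
(\partial_t+A\pm B)v^\pm=f,\qquad v^+(0)=v_0,\qquad v^-(T)=v_1.
\end{equation*}
For $v^-$, apply it after the reflection $(x,t)\mapsto(-x,T-t)$, which turns
the problem into one of the form \eqref{E:LIN} with $g(-x)$ in place of $g$.
The function $y=(1-t/T)v^++(t/T)v^-$ goes from $v_0$ to $v_1$, and
\begin{equation*}
(\partial_t+L)y=f+\frac{2t}TBv^-+\psi,\qquad
\psi=\frac{v^--v^+}T\in L^2(0,T;H_0^{s+3/2}).
\end{equation*}
To remove $\psi$, use Lemma \ref{L:MOM} with $r=s+3/2$ and set
\begin{equation*}
h_1=\Lambda\Big(\int_0^Te^{tA}\psi\,dt\Big),\qquad
w(t)=\int_0^te^{(t'-t)A}(Gh_1-\psi)(t')\,dt'.
\end{equation*}
Since $e^{tA}$ is unitary on each $H_0^r$, we have
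$w\in C([0,T];H_0^{s+3/2})\subset Z_T$. Also $w(0)=w(T)=0$ and
$(\partial_t+L)w=Gh_1-\psi+Bw$. Recalling that $B=GD^3G$, we may take
\begin{equation*}
v=y+w,\qquad h=h_1+D^3G\Big(w+\frac{2t}Tv^-\Big).
\end{equation*}
Each step of the construction is linear and bounded.
\end{proof}

For real data we replace $v$ and $h$ by their real parts, which solve the same
problem.

\begin{proof}[Proof of Theorem \ref{T:CONT}]
Let $m=[u_0]=[u_1]$ and $v_j=u_j-m$, so that $|m|\le\delta$ and
$\|v_0\|_s+\|v_1\|_s\le\delta$. Let $C_2\ge1$ bound the map of Proposition
\ref{P:LEC}, and put $\e=1/(2C_1C_2)$ and $\delta=\e/(2C_2)$.
For real $v\in Z_T$ with $\|v\|_{Z_T}\le\e$, let $\Gamma(v)$ be the trajectory
which that map assigns to $(v_0,v_1,-N(m+v))$. By Lemma \ref{L:NL},
\begin{equation*}
\|\Gamma(v)\|_{Z_T}\le C_2\delta+\tfrac12\|v\|_{Z_T}\le\e,\qquad
\|\Gamma(v)-\Gamma(w)\|_{Z_T}\le\tfrac12\|v-w\|_{Z_T}
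\end{equation*}
on this ball. Let $v$ be the fixed point of $\Gamma$, and let $h\in Y_T$ be the
accompanying control. Then $u=m+v$ lies in the class \eqref{CLASS}, solves
\eqref{E:K5F} with $F=-GD^3Gu+Gh$, and satisfies $u(0)=u_0$ and $u(T)=u_1$.
\end{proof}

\end{document}
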